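\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\allowdisplaybreaks

\title{A Short Proof of the Local Rigidity of the Couette Flow \\ for the Stationary Triple-Deck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iyer and Maekawa proved that the Couette flow is the only strong solution of the stationary Triple-Deck equations for which four scale invariant quantities are small. We give an elementary proof of their theorem, based on an exact energy identity for the logarithm of the vorticity. The proof uses only one of the four smallness conditions, with an explicit constant: a strong solution whose vorticity differs from $1$ by at most $1/7$ is the Couette flow.
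\end{abstract}

\section{Introduction}

We study the stationary Triple-Deck equations in the half plane $\R^2_+=\R\times\R_+$, where $\R_+=(0,\infty)$:
\begin{subequations}\label{TD}
\begin{align}
& U\p_xU+V\p_yU-\p_y^2U+\p_xP=0,\qquad \p_xU+\p_yV=0,\qquad \p_yP=0,\\
& [U,V]|_{y=0}=0,\qquad \lim_{y\to\infty}(U-y)=A(x),\qquad \lim_{x\to\pm\infty}(U-y)=0.
\end{align}
\end{subequations}
The unknowns are the velocity $[U,V]$, the pressure $P$ and the displacement $A$. The last two are coupled by the pressure-displacement relation
\begin{align}\label{PDR}
P(x)=|\p_x|A(x)=\frac1\pi\,{\rm p.v.}\int_\R\frac{A'(x')}{x-x'}\,dx',
\end{align}
where $A'=\p_xA$ and $|\p_x|$ has the symbol $|\xi|$. One solution is the Couette flow $[U,V,A]=[y,0,0]$, and we are concerned with its uniqueness.

\subsection{Overview of the Triple-Deck}

In Prandtl's boundary layer theory the pressure is prescribed by the outer flow. This description fails near a trailing edge or a point of separation, where the layer acts back on the outer flow. The Triple-Deck model of Stewartson \cite{St} and Messiter \cite{Mes} accounts for this interaction through \eqref{PDR}. For the time-dependent model, Iyer and Vicol \cite{IV} proved local well-posedness in an analytic class, Dietert and G\'erard-Varet \cite{DGV} found high-frequency instabilities, and G\'erard-Varet, Iyer and Maekawa \cite{GVIM} improved the well-posedness theory under a concavity assumption.

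The stationary problem \eqref{TD}--\eqref{PDR} has neither forcing nor inflow data, and Meyer \cite{Meyer} raised the question of when such a homogeneous system has nontrivial solutions. Iyer and Maekawa \cite{IM} showed that it has none in a scale invariant neighborhood of the Couette flow. Their proof is perturbative. It combines a change of variables depending on $A$, hypoelliptic estimates for $y\p_x-\p_y^2$, a solution formula in terms of the Airy function, an elliptic equation of order $\frac43$ for $A$, and product estimates in Lorentz and fractional Sobolev spaces. Later, Dong, Wang, Wu and Zhang \cite{DWWZ} constructed solutions over a small wall roughness in a strip of finite height, using a Green's function built from Airy functions. They also obtained local uniqueness of the Couette flow for that truncated problem, with a threshold depending on the height.

The purpose of this paper is to prove the theorem of \cite{IM} using only integration by parts, Hardy's inequalities and the nonnegativity of $|\p_x|$.

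\subsection{Main Result}

We use the formulation and the class of solutions of \cite{IM}. From now on subscripts $x,y$ denote partial derivatives, and $I_y[f]=\int_0^yf(x,z)\,dz$. Writing $[U,V]=[y+u,v]$ and $\omega=u_y$, one is led to the system
\begin{subequations}\label{vor}
\begin{align}
& (y+u)\,\omega_x+v\,\omega_y=\omega_{yy},\qquad u=I_y[\omega],\qquad v=-\p_xI_y[u], && (x,y)\in\R^2_+,\\
& \omega_y|_{y=0}=p:=\p_x|\p_x|A,\qquad I_\infty[\omega]=A, && x\in\R.
\end{align}
\end{subequations}
Let $\D=\p_x-A'\p_y$, and let $X_A$ be the closure of $C_0^\infty(\overline{\R^2_+})$ in the norm
\begin{align*}
\|f\|_{X_A}=\|f\|_{L^\infty_xL^1_y}+\|f_y\|_{L^6_xL^2_y}+\|f_{yy}\|_{L^2(\R^2_+)}+\|y\,\D f\|_{L^2(\R^2_+)}.
\end{align*}

\begin{definition}[\cite{IM}]\label{def.sol}
A pair $[\omega,A]$ is an \emph{$L^2$ strong solution} to \eqref{vor} if $A$ is bounded and continuous, $A'\in H^{\frac76}(\R)$, $\omega\in X_A$, $I_\infty[\omega]=A$, and
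\begin{align}\label{weak}
\iint_{\R^2_+}\Big(\big((y+u)\,\omega_x+v\,\omega_y\big)\varphi+\omega_y\varphi_y\Big)\,dx\,dy-\int_\R|\p_x|A\;\varphi_x(x,0)\,dx=0
\end{align}
for every $\varphi\in C_0^\infty(\overline{\R^2_+})$, with $u=I_y[\omega]$ and $v=-\p_xI_y[u]$.
\end{definition}

\begin{remark}
The regularity of $A$ gives $A'\in L^2(\R)\cap L^\infty(\R)$ and $p=|\p_x|A'\in L^2(\R)$. By the Plancherel theorem,
\begin{align}\label{sign}
\int_\R pA'\,dx=\big\||\p_x|^{\frac12}A'\big\|_{L^2(\R)}^2\geq0.
\end{align}
Nothing else about the relation \eqref{PDR} will be used.
\end{remark}

\begin{theorem}\label{main}
Let $[\omega,A]$ be an $L^2$ strong solution to \eqref{vor}. If
\begin{align}\label{small}
\|\omega\|_{L^\infty(\R^2_+)}\leq\frac17,
\end{align}
then $[\omega,A]=[0,0]$.
\end{theorem}

The main theorem of \cite{IM} reaches the same conclusion, for the same class of solutions, under the hypothesis
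\begin{align*}
\|\omega\|_{L^\infty_xL^1_y}\|A'\|_{L^3}+\|\omega\|_{L^\infty}+\|\omega_y\|_{L^6_xL^2_y}+\|y\,\D\omega\|_{L^{\frac{12}5,\infty}_xL^{\frac43,\infty}_y}\leq\delta
\end{align*}
with some small $\delta>0$. Theorem \ref{main} therefore contains that result, with $\delta=\frac17$. The first and third terms need not be small, and the fourth need not be finite. Condition \eqref{small} is invariant under the scaling $\omega\mapsto\omega(\lambda^3x,\lambda y)$ of the vorticity equation. We make no claim about large solutions, so the question of global rigidity posed in \cite{IM} is not settled here.

The proof rests on two observations.

\vspace{0.3cm}

(1) The flow in the layer forces the sign opposite to \eqref{sign}. To see this formally, consider the linearized equation $y\omega_x=\omega_{yy}$. Since $(y\omega_x-u_x)_y=y\omega_{xy}$, an integration by parts gives $\iint\omega_{yy}(y\omega_x-u_x)=0$. Substituting $u_x=A'-T$, where $T=\int_y^\infty\omega_x\,dz$, we find
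\begin{align*}
\int_\R pA'\,dx+\|\omega_{yy}\|_{L^2}^2+\frac12\|T\|_{L^2}^2=0.
\end{align*}
Together with \eqref{sign}, this gives linear rigidity without solving any equation.

\vspace{0.3cm}

(2) The same computation is exact for the nonlinear equation if $\omega$ is replaced by $L=\log(1+\omega)$, because
\begin{align*}
(UL_x-u_x)_y=UL_{xy}.
\end{align*}
The transport term $v\omega_y$, which is the main difficulty in \cite{IM}, is then absorbed in a total derivative and is never treated as a perturbation. The only obstruction to positivity is the term $L_y^2$, which a one-dimensional interpolation inequality controls by $L_{yy}$ when the oscillation of $L$ is less than $\frac13$.

\vspace{0.3cm}

Several ingredients come from earlier work. The operator $\D$ and the formula for $v$ in \eqref{uv} are taken from \cite{IM}; we include the short derivation. The multiplier $y\omega_x$ appears in the linear estimates of \cite{IM}, which follow Bouchut \cite{Bou}. Lemma \ref{lem.T} uses the quotient $V/U$, a classical device for the stationary Prandtl equations that is exploited systematically by Guo and Iyer \cite{GI}. Energy estimates in which one divides by the vorticity are familiar for monotone Prandtl flows; see Masmoudi and Wong \cite{MW}. We have not found the identity of Proposition \ref{prop.id} in the literature.

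Section \ref{sec.pre} records two inequalities and the integrability properties of solutions. The energy identity is derived in Section \ref{sec.id}, and Theorem \ref{main} is deduced from it in Section \ref{sec.proof}. The appendix justifies one integration by parts by mollification.

\section{Preliminaries}\label{sec.pre}

Unless a domain is indicated, Lebesgue spaces and double integrals are taken over $\R^2_+$.

\subsection{Basic inequalities}

We will use Hardy's inequalities \cite[Theorems 327 and 328]{HLP}: for $f\in L^2(\R_+)$,
\begin{align}\label{hardy}
\Big\|\frac1y\int_0^yf(z)\,dz\Big\|_{L^2(\R_+)}\leq2\|f\|_{L^2(\R_+)},\qquad
\Big\|\int_y^\infty\frac{f(z)}{z}\,dz\Big\|_{L^2(\R_+)}\leq2\|f\|_{L^2(\R_+)}.
\end{align}
We also need a standard Gagliardo--Nirenberg inequality, with its constant.

\begin{lemma}\label{lem.GN}
Every real-valued $f\in H^2(\R_+)$ satisfies
\begin{align*}
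\|f_y^2\|_{L^2(\R_+)}\leq3\,\|f-f(0)\|_{L^\infty(\R_+)}\|f_{yy}\|_{L^2(\R_+)}.
\end{align*}
\end{lemma}

\begin{proof}
The function $f_y\in H^1(\R_+)$ belongs to $L^4(\R_+)$ and tends to $0$ at infinity. Hence $\int_0^\infty f_y^4\,dy=-3\int_0^\infty(f-f(0))f_y^2f_{yy}\,dy$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Properties of solutions in the class $X_A$}

For the rest of the paper $[\omega,A]$ is an $L^2$ strong solution satisfying \eqref{small}. We set
\begin{align*}
\Omega=1+\omega,\qquad U=y+u,\qquad T=\int_y^\infty\D\omega\,(x,z)\,dz,\qquad W=I_y[T].
\end{align*}
Then $U_y=\Omega$, and both $\Omega$ and $U/y$ take values in $[\frac67,\frac87]$.

\begin{lemma}\label{lem.basic}
{\rm (i)} The functions $T$ and $W/y$ belong to $L^2$, and
\begin{align}\label{uv}
u_x=A'\Omega-T,\qquad v=W-A'U.
\end{align}

\noindent{\rm (ii)} We have $U\omega_x+v\omega_y=\omega_{yy}$ a.e.\ in $\R^2_+$, and $\omega_y(\cdot,0)=p$ a.e.\ in $\R$.

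\noindent{\rm (iii)} For a.e.\ $x$ we have $\omega(x,\cdot)\in H^2(\R_+)$. Moreover,
\begin{align*}
\omega_y^2\in L^2,\qquad \frac{\omega_y}{1+y}\in L^2,\qquad A'\omega_y^2\in L^1.
\end{align*}

\noindent{\rm (iv)} The functions $\omega_y$, $y\omega_x$ and $u_x$ are square integrable on every strip $\R\times(0,M)$.
\end{lemma}

\begin{proof}
(i) By \eqref{hardy}, $\|W/y\|_{L^2}\leq2\|T\|_{L^2}\leq4\|y\D\omega\|_{L^2}$. For $f\in C_0^\infty(\overline{\R^2_+})$ we have
\begin{align*}
\p_x\int_y^\infty f\,dz=\int_y^\infty\D f\,dz-A'f.
\end{align*}
If $f\to\omega$ in $X_A$, each term converges in the sense of distributions, the middle one by \eqref{hardy}. Since $u=A-\int_y^\infty\omega\,dz$, this gives the formula for $u_x$. The formula for $v=-I_y[u_x]$ follows by integration.

(ii) The functions $\omega_y$, $v$ and $y\omega_x=y\D\omega+yA'\omega_y$ are locally square integrable up to the boundary, and $\omega_{yy}\in L^2$. We may thus integrate by parts in \eqref{weak} to obtain
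\begin{align*}
\iint(U\omega_x+v\omega_y-\omega_{yy})\,\varphi+\int_\R\big(p-\omega_y(x,0)\big)\varphi(x,0)\,dx=0.
\end{align*}
As $\varphi$ is arbitrary, both claims follow.

(iii) For a.e.\ $x$, the function $\omega(x,\cdot)$ lies in $L^1\cap L^\infty(\R_+)$ and its first two derivatives lie in $L^2(\R_+)$, so it belongs to $H^2(\R_+)$. Lemma \ref{lem.GN} then gives $\omega_y^2\in L^2$. The identity $\omega_y=p+I_y[\omega_{yy}]$ and \eqref{hardy} give $\omega_y/(1+y)\in L^2$. Finally, since $|\omega|\leq1$,
\begin{align*}
\int_0^\infty\omega_y^2\,dy=-\omega(x,0)\,p-\int_0^\infty\omega\,\omega_{yy}\,dy\leq|p|+\|\omega\|_{L^\infty_xL^1_y}^{\frac12}\|\omega_{yy}(x,\cdot)\|_{L^2(\R_+)}.
\end{align*}
The right-hand side belongs to $L^2(\R)$, and so does $A'$. Hence $A'\omega_y^2\in L^1$.

(iv) This follows from (iii), \eqref{uv}, $y\omega_x=y\D\omega+yA'\omega_y$ and $A'\in L^2\cap L^\infty(\R)$.
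\end{proof}

\section{The energy identity}\label{sec.id}

Let us introduce
\begin{align}\label{def.L}
L=\log\Omega,\qquad a=\frac{\omega_{yy}}{\Omega}=L_{yy}+L_y^2,\qquad F=UL_x-u_x.
\end{align}
By Lemma \ref{lem.basic}, $L(x,\cdot)\in H^2(\R_+)$ for a.e.\ $x$, and
\begin{align}\label{int}
a,\ \ L_{yy},\ \ L_y^2,\ \ \frac{L_y}{1+y}\in L^2,\qquad A'L_y^2\in L^1.
\end{align}
The vorticity equation takes the form
\begin{align}\label{eq.L}
UL_x+vL_y=a.
\end{align}
In particular $UL_x$, $F$ and $vL_y$ are square integrable on every strip $\R\times(0,M)$.

\subsection{Identity for the logarithm of the vorticity}

Since $U_yL_x=\omega_x=u_{xy}$, we have $F_y=UL_{xy}$. For a sufficiently regular $\omega$ this yields
\begin{align}\label{div}
L_{yy}F-\frac12u_xL_y^2=(L_yF)_y-\frac12(UL_y^2)_x,
\end{align}
and $F$ vanishes on $\{y=0\}$. The next lemma is the integrated form of \eqref{div}. It follows by mollifying in $x$, as we check in Appendix \ref{app}.

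\begin{lemma}\label{lem.green}
For every $\chi=\chi(y)\in C_0^\infty([0,\infty))$,
\begin{align}\label{green}
\iint\chi\,\Big(L_{yy}F-\frac12u_xL_y^2\Big)=-\iint\chi'\,L_yF.
\end{align}
\end{lemma}

\begin{proposition}\label{prop.id}
We have
\begin{align}\label{id}
\int_\R pA'\,dx+\iint a\,(L_{yy}+T)=0.
\end{align}
\end{proposition}

\begin{proof}
Equation \eqref{eq.L} gives $F=a-vL_y-u_x$. Using $a=L_{yy}+L_y^2$ and $v_y=-u_x$, and then \eqref{uv}, we compute
\begin{align*}
L_{yy}F-\frac12u_xL_y^2&=a\,(L_{yy}-u_x)-\frac12(vL_y^2)_y
=a\,(L_{yy}+T)-\Big(A'\omega_y+\frac12vL_y^2\Big)_y,\\
L_yF&=L_y(a+T)-A'\omega_y-vL_y^2.
\end{align*}
We insert these in \eqref{green}, with $\chi(0)=1$, and integrate the $y$-derivative by parts for a.e.\ $x$. This is allowed because $\omega_y$, $L_y$ and $v$ are locally $H^1$ in $y\in[0,\infty)$. Since $\omega_y=p$ and $v=0$ at $y=0$, the result is
\begin{align}\label{cut}
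\int_\R pA'\,dx+\iint\chi\,a\,(L_{yy}+T)=-\iint\chi'\,\Big(L_y(a+T)-\frac12vL_y^2\Big).
\end{align}

Now take $\chi(y)=\chi_1(y/R)$ with $R\geq1$, where $\chi_1\in C_0^\infty([0,\infty))$ equals $1$ on $[0,1]$. Then $|\chi'|\leq C(1+y)^{-1}\mathbf 1_{\{y\geq R\}}$, and $|v|\leq|W|+2y|A'|$ by \eqref{uv}. The right-hand side of \eqref{cut} is therefore bounded by
\begin{align*}
C\iint_{\{y\geq R\}}\Big(\frac{|L_y|}{1+y}\,|a+T|+\frac{|W|}{y}\,L_y^2+|A'|\,L_y^2\Big).
\end{align*}
This integrand and $a(L_{yy}+T)$ belong to $L^1$, by \eqref{int} and Lemma \ref{lem.basic} (i). Letting $R\to\infty$ in \eqref{cut} proves \eqref{id}.
\end{proof}

\subsection{Estimate of the term $aT$}

\begin{lemma}\label{lem.T}
For a.e.\ $x\in\R$,
\begin{align*}
\int_0^\infty aT\,dy\geq-\frac14\int_0^\infty a^2\,dy.
\end{align*}
\end{lemma}

\begin{proof}
Set $q=W/U$ and $b=\Omega q-T$. For a.e.\ $x$, the functions $a$, $T$, $q$ and $b$ belong to $L^2(\R_+)$. From $W_y=T$, $T_y=-\D\omega$, \eqref{uv} and the vorticity equation we get
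\begin{align*}
Uq_y=-b,\qquad (Ub)_y=(\Omega W-UT)_y=W\omega_y+U\D\omega=U\omega_x+v\omega_y=\Omega a.
\end{align*}
Therefore
\begin{align*}
(Ubq)_y=a\,\Omega q-b^2=aT+ab-b^2.
\end{align*}
The right-hand side is integrable in $y$, so $Ubq$ has limits as $y\to0$ and as $y\to\infty$. Both limits vanish, because $Ubq/y$ is integrable on $\R_+$ while $1/y$ is not integrable at either end. Hence $\int_0^\infty aT\,dy=\int_0^\infty(b^2-ab)\,dy$, and it remains to note that $b^2-ab\geq-\frac14a^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.proof}

Combining Proposition \ref{prop.id}, Lemma \ref{lem.T} and \eqref{sign}, and recalling that $a=L_{yy}+L_y^2$, we obtain
\begin{align*}
0\geq\iint\Big(aL_{yy}-\frac14a^2\Big)=\|L_{yy}\|_{L^2}^2-\frac14\|L_{yy}-L_y^2\|_{L^2}^2.
\end{align*}
Thus $2\|L_{yy}\|_{L^2}\leq\|L_{yy}\|_{L^2}+\|L_y^2\|_{L^2}$, that is,
\begin{align*}
\|L_{yy}\|_{L^2}\leq\|L_y^2\|_{L^2}.
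\end{align*}
On the other hand, $\frac67\leq\Omega\leq\frac87$ implies $|L(x,y)-L(x,0)|\leq\log\frac43$. Applying Lemma \ref{lem.GN} for a.e.\ $x$ gives
\begin{align*}
\|L_y^2\|_{L^2}\leq3\log\tfrac43\;\|L_{yy}\|_{L^2}.
\end{align*}
These norms are finite by \eqref{int}, and $3\log\frac43<1$. We conclude that $L_y=0$. So $\omega(x,\cdot)$ is constant for a.e.\ $x$, and this constant is zero because $\omega(x,\cdot)\in L^1(\R_+)$. Hence $\omega=0$ and $A=I_\infty[\omega]=0$. \qed

\appendix

\section{Proof of Lemma \ref{lem.green}}\label{app}

Choose $M$ so that $\chi$ is supported in $[0,M)$, and let $\Sigma=\R\times(0,M)$. By Lemma \ref{lem.basic} and $\omega\in X_A$,
\begin{align}\label{strip}
y\omega_x,\ \ u_x,\ \ \omega_{yy}\in L^2(\Sigma),\qquad \omega_y\in L^2(\Sigma)\cap L^4(\Sigma).
\end{align}
Let $\omega^\eps=j_\eps*_x\omega$, where $j_\eps\geq0$ is a standard mollifier in the variable $x$. Define $u^\eps$, $U^\eps$, $\Omega^\eps$, $L^\eps$, $F^\eps$ from $\omega^\eps$ by the same formulas as before. Then $|\omega^\eps|\leq\frac17$, $u^\eps=j_\eps*_xu$, and \eqref{strip} holds for the mollified functions.

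For fixed $\eps$ we have $\omega^\eps\in C^\infty(\R;H^2(0,M))$, so \eqref{div}, which does not use the equation, holds for $\omega^\eps$ a.e.\ in $\Sigma$. For each $x$, the function $L^\eps_yF^\eps$ belongs to $H^1(0,M)$ and vanishes at $y=0$. Furthermore $\omega^\eps_x$ is bounded and $\omega^\eps_{xy}\in L^2(\Sigma)$, so that $L^\eps_{xy}\in L^2(\Sigma)$. Consequently $U^\eps(L^\eps_y)^2$ and its $x$-derivative are integrable on $\Sigma$, and that derivative has zero integral in $x$ for a.e.\ $y$. Multiplying \eqref{div} by $\chi$ and integrating, we obtain \eqref{green} for $\omega^\eps$.

As $\eps\to0$, the mollifications of the functions in \eqref{strip} converge in the spaces indicated there. Along a sequence $\eps\to0$ we also have $1/\Omega^\eps\to1/\Omega$ and $U^\eps/y\to U/y$, boundedly and almost everywhere. It follows that
\begin{align*}
u^\eps_x,\qquad L^\eps_y=\frac{\omega^\eps_y}{\Omega^\eps},\qquad (L^\eps_y)^2,\qquad L^\eps_{yy}=\frac{\omega^\eps_{yy}}{\Omega^\eps}-(L^\eps_y)^2,\qquad F^\eps=\frac{U^\eps}{y\,\Omega^\eps}\,y\omega^\eps_x-u^\eps_x
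\end{align*}
converge in $L^2(\Sigma)$ to $u_x$, $L_y$, $L_y^2$, $L_{yy}$ and $F$, respectively. Each term of \eqref{green} is the integral of a product of two of these functions against $\chi$ or $\chi'$, so the identity passes to the limit. \qed

\end{document}
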